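\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{para}[theorem]{}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bbL}{\mathbf{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\GSpin}{GSpin}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
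\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Picard rank jumps over function fields and duality for lattices of special endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a generically ordinary proper curve in the mod $p$ fiber of a GSpin Shimura variety whose lattice is self-dual at $p\geq 5$. Maulik, Shankar and Tang proved that infinitely many points of $C$ lie on the special divisors $Z(m)$ with $p\nmid m$, and deduced that Picard ranks jump infinitely often in families of K3 surfaces. We give a short proof of their theorem. The local estimate at supersingular points, which is the hard part of the original argument, is obtained by comparing one lattice of special endomorphisms with the dual of another. It needs neither coordinates on the deformation space nor a classification of supersingular points.
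\end{abstract}

\maketitle

\section{Introduction}

\subsection{Families of K3 surfaces}
By results of Green and Oguiso (see \cite{Oguiso}), the Picard rank in a non-isotrivial family of complex K3 surfaces jumps on a dense subset of the base. Supersingular families show that some hypothesis is needed in characteristic $p$. Maulik, Shankar and Tang proved the following statement \cite[Thm.~1.1]{MST}.

\begin{theorem}[Maulik--Shankar--Tang]\label{thm_K3}
Let $p\geq5$, and let $\mathscr X\to C$ be a non-isotrivial family of K3 surfaces over a smooth proper curve over $\overline{\bF}_p$. Assume that the geometric generic fiber is ordinary and that its Picard lattice has discriminant prime to $p$. Then the Picard rank of $\mathscr X_c$ exceeds the generic one for infinitely many $c\in C(\overline{\bF}_p)$.
\end{theorem}

This is a consequence of their main theorem \cite[Thm.~1.2]{MST}, which concerns the special divisors $Z(m)$ on the special fiber of a GSpin Shimura variety.

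\begin{theorem}[Maulik--Shankar--Tang]\label{thm_int}
Let $(L,Q)$ be a quadratic $\bZ$-lattice of signature $(b,2)$, $b\geq 1$, which is self-dual at a prime $p\geq5$. Let $\Sh$ be the canonical integral model at $p$ of the associated GSpin Shimura variety. Let $C\to\Sh_{\overline{\bF}_p}$ be a finite morphism from an irreducible smooth proper curve, whose image meets the ordinary locus and is contained in no $Z(m)$. Then infinitely many points of $C(\overline{\bF}_p)$ map to $\bigcup_{p\nmid m}Z(m)$.
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem \ref{thm_int}. The statement in \cite{MST} assumes $b\geq3$; the proof here treats all $b\geq1$ at once. The ordinary Hecke orbit conjecture for $\Sh$ is deduced in \cite[\S8]{MST} from the statement of Theorem \ref{thm_int} alone, and we do not repeat that deduction.

\subsection{Outline of the proof of Theorem \ref{thm_int}}
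We keep the strategy of \cite{MST}, which is to show that finitely many points cannot account for the intersection numbers $C.Z(m)$. There are two steps.
\begin{enumerate}
\item We find the leading term of $\sum_{p\nmid m}(C.Z(m))\exp(-2\pi my)$ as $y\to0$. It is read off from the transformation law of Borcherds' generating series, and it is proportional to $\sum_Ph_P$, where $h_P$ is the order of the Hasse invariant at $P\in C$.
\item We show that a point $P$ contributes nothing to this leading term unless it is supersingular, and that a supersingular point contributes strictly less than the share corresponding to $h_P$.
\end{enumerate}
With the weights $\exp(-2\pi my)$, the contribution of $P$ is a sum of theta series. Its leading term is computed by dominated convergence, and depends only on the determinants of the lattices and on their quadratic forms mod $p$. So we need no formulae for the coefficients of Eisenstein series, and no Siegel mass formula.

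\subsection{Contributions from supersingular points}
Let $P$ be supersingular, let $t$ be a local coordinate at $P$, and let $L_n$ be the lattice of special endomorphisms modulo $t^n$. Step (2) requires the determinant of $L_n$ to grow quickly, with good constants. In \cite[\S\S4--6]{MST} this is proved by exhibiting special endomorphisms that fail to deform. One starts from Ogus's classification of supersingular crystals, writes Frobenius as a matrix over the deformation space, and finds the dominant terms of an infinite product of its twists. Several cases arise, since these terms can cancel.

We bound the determinants without exhibiting any vector. We enlarge $L_n\otimes\bZ_p$ to a lattice $\Lambda_n$ of Frobenius-invariant sections of the crystal, and study the finite group $\Lambda_a^\vee/\Lambda_n$, where $a=\lfloor h_P/2\rfloor+1\leq n$. If $n>h_P(1+p+\dots+p^{j-1})$, then this group has two invariant factors divisible by $p^{j+1}$ (Lemma \ref{two}). Otherwise the $(j+1)$-st iterate of Frobenius would obey the same bound as the $j$-th in a suitable Gauss norm, and the Hasse invariant shows that it does not. A computation in a hyperbolic plane gives a third invariant factor (Lemma \ref{three}). Summing two geometric series then gives the required estimate, Theorem \ref{decay}.

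\subsection{Previous work}
The comparison of local and global intersection numbers goes back to Chai and Oort \cite{CO06}. It was developed for abelian surfaces in \cite{MSTa} and for K3 surfaces over number fields in \cite{SSTT}. We use no result of \cite{MST}, but we take several ideas from these papers. The use of Borcherds theory, the division of the global term according to the $h_P$, and the role of iterated Frobenius in the decay of $L_n$ come from \cite{MSTa,MST}. Bounding the shortest vector of $L_n$ by a global intersection number is an idea of \cite{SSTT}, used again in \cite[\S7]{MST}. The construction and the growth estimate of Frobenius-invariant sections are Dwork's (see \cite{Katz}). Lemma \ref{three} is a form of Ogus's observation \cite{Ogus01} that the non-ordinary locus is singular at superspecial points, which also plays a role in \cite{MST}. The new ingredient is the duality argument of Lemma \ref{two}.

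Later papers prove stronger theorems, which we do not recover. Tayou \cite{Tayou} allows $C$ to be non-proper. Jiang, Shankar and Yang \cite{JSY} treat non-ordinary curves under a monodromy hypothesis, through a finer explicit analysis of decay. Jiang and Shankar \cite{JS} let $m$ run through an arbitrary increasing sequence of integers prime to $p$; they combine decay estimates with monodromy theorems and the $p$-adic subspace theorem. Both \cite{JSY} and \cite{JS} allow $p=3$. Densities of Picard rank jumps are studied by Huang \cite{Huang}.

\subsection{Organization of the paper}
In \S\ref{sec_GSpin} we state the standard facts about GSpin Shimura varieties on which the proof rests. The local estimate is formulated in \S\ref{sec_statement} and proved in \S\ref{sec_decay}. Theorem \ref{thm_int} is proved in \S\ref{sec_pf}, and Theorem \ref{thm_K3} is deduced in \S\ref{sec_K3}.

\subsection*{Notation}
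We fix $p\geq5$ and put $k=\overline{\bF}_p$, $W=W(k)$, $K=W[1/p]$ and $\ee(z)=\exp(2\pi iz)$. A quadratic lattice $N$ has the bilinear form $\la x,y\ra=Q(x+y)-Q(x)-Q(y)$ and the dual $N^\vee$, and we write $\det N=|N^\vee/N|$. For the lattice of Theorem \ref{thm_int} we put
\[r=b+2,\qquad \kappa=r/2,\qquad D=\det L.\]

\section{GSpin Shimura varieties and special divisors}\label{sec_GSpin}

The references for this section are \cite[\S\S4--5]{MP16}, \cite[\S4]{AGHMP} and \cite{HMP}. Until the end of \S\ref{sec_pf}, the curve $C$ is as in Theorem \ref{thm_int}.

\begin{para}
Let $G=\GSpin(L\otimes\bZ_{(p)})$. We take a level subgroup $G(\bZ_p)\mathbb K^p$ contained in the unit group of the Clifford algebra of $L\otimes\widehat\bZ$. The canonical model $\Sh$ is smooth over $\bZ_{(p)}$ \cite{Kisin}. It carries the Kuga--Satake abelian scheme $\cA$ and the line bundle $\omega$ of modular forms of weight one. Since $\omega$ is ample (see \cite[\S5]{MP19}), we have $C.\omega>0$.
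\end{para}

\begin{para}\label{special}
For a connected $\Sh_k$-scheme $T$, the special endomorphisms of $\cA_T$ form a positive definite quadratic $\bZ$-lattice $L(\cA_T)$, with $v\circ v=[Q(v)]$. For each prime $\ell\neq p$, the $\ell$-adic realization at a geometric point embeds $L(\cA_T)\otimes\bZ_\ell$ isometrically in $L\otimes\bZ_\ell$. For $m\geq1$, the special divisor $Z(m)$ parametrizes special endomorphisms with $Q(v)=m$. It is finite and unramified over $\Sh_k$ and defines an effective Cartier divisor.

Let $t$ be a local coordinate at $P\in C(k)$, and put $L_n=L(\cA_{k[t]/(t^n)})$. By rigidity of endomorphisms, $L_1\supset L_2\supset\cdots$. The pullback of $Z(m)$ to $\Spec k[[t]]$ has one component for each $v\in L_1$ with $Q(v)=m$, and the length of this component is the largest $n$ such that $v\in L_n$. So the intersection multiplicity at $P$ is
\begin{equation}\label{local}
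i_P(C.Z(m))=\sum_{n\geq1}\#\{v\in L_n\mid Q(v)=m\}.
\end{equation}
\end{para}

\begin{para}\label{crystal}
The endomorphisms of the Dieudonn\'e crystal of $\cA$ over $\Sh_k$ have a direct summand $\bbL_\cris$, locally free of rank $r$, with a perfect symmetric pairing. Conjugation by Frobenius gives an isometry $\Phi:\Frob^*\bbL_\cris[1/p]\to\bbL_\cris[1/p]$. A special endomorphism $v$ of $\cA_T$ is realized as a $\Phi$-invariant section of $\bbL_\cris|_T$, and $\la v,v\ra=2Q(v)$.

The value $\bbL_\dR$ of the crystal on $\Sh_k$ contains $\omega$ as an isotropic line subbundle. The map $p\Phi$ is integral. Its reduction mod $p$ kills $\Frob^*(\omega^\perp)$ and identifies $\Frob^*(\bbL_\dR/\omega^\perp)=\omega^{-p}$ with a subbundle of $\bbL_\dR$. This expresses the fact that $\Phi$ is locally the product of an integral isometry with $\mathrm{diag}(p^{-1},1,\dots,1,p)$, in a basis adapted to the Hodge filtration \cite[\S1.5]{Kisin}.

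The composite $\omega^{-p}\to\bbL_\dR\to\omega^{-1}$ is the \emph{Hasse invariant}, a section of $\omega^{p-1}$ (see \cite{Ogus01}). It does not vanish at ordinary points, since $\Phi$ has a slope $-1$ there. Its order $h_P$ at a point $P$ of $C$ is therefore finite, and
\begin{equation}\label{hasse}
\sum_{P\in C(k)}h_P=(p-1)\,C.\omega.
\end{equation}
\end{para}

\begin{para}
Let $\rho_L$ be the Weil representation of $\Mp_2(\bZ)$ on $\bC[L^\vee/L]$, with standard basis $\{\fe_\mu\}$, normalized so that $\tau\mapsto\tau+1$ acts on $\fe_\mu$ by $\ee(Q(\mu))$. Let $g=\left(\begin{smallmatrix}u&*\\c&d\end{smallmatrix}\right)\in\SL_2(\bZ)$ with $c>0$, lifted to $\Mp_2(\bZ)$ by the principal branch of $\sqrt{c\tau+d}$. By Shintani's formula \cite[Prop.~1.1]{Bruinier}, the coefficient of $\fe_0$ in $\rho_L(g)\fe_0$ is
\begin{equation}\label{shintani}
\frac{\ee((2-b)/8)}{c^{\kappa}\sqrt D}\sum_{x\in L/cL}\ee(uQ(x)/c).
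\end{equation}
\end{para}

The next statement is \cite[Thm.~B]{HMP}, the integral version of \cite{Borcherds}, applied to the functional ``degree on $C$''. It holds for all $b\geq1$.

\begin{theorem}[Borcherds, Howard--Madapusi Pera]\label{modular}
The series
\[f(\tau)=-C.\omega+\sum_{m\geq1}(C.Z(m))\,\ee(m\tau)\]
is the $\fe_0$-component of a holomorphic modular form $F$ of weight $\kappa$ for $\rho_L$, whose constant term is $-(C.\omega)\fe_0$.
\end{theorem}

In particular, $f$ is a holomorphic modular form of weight $\kappa\geq3/2$ on a congruence subgroup. The coefficients of any such form are $O(m^{\kappa-1+\epsilon}+m^{\kappa/2+\epsilon})$ for every $\epsilon>0$ \cite[\S4.5]{Rankin}. We only need the weaker bound
\begin{equation}\label{coeff}
C.Z(m)=O(m^{\kappa-1/2}).
\end{equation}

\section{The lattice decay statement}\label{sec_statement}

In this section and the next, we fix $P\in C(k)$ with local coordinate $t$, and write $h=h_P$.

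\begin{para}
Let $\sigma$ be the Frobenius of $W$, extended to $W[[t]]$ and $K[[t]]$ by $\sigma(t)=t^p$. Let $M$ be the value of $\bbL_\cris$ on $W[[t]]$, and put $M_0=M/tM$. Thus $M$ is free of rank $r$ with a perfect pairing, and $\Phi:M\to p^{-1}M$ is $\sigma$-linear with $\la\Phi z,\Phi z'\ra=\sigma\la z,z'\ra$.

Let $e\in M/pM$ generate $\omega$; it is isotropic and primitive, that is, nonzero mod $t$. By \S\ref{crystal} there is a primitive $e'\in M/pM$ such that
\begin{equation}\label{rankone}
p\Phi(z)\equiv\la z,e\ra^p\,e'\pmod{pM}\qquad\text{for all }z\in M.
\end{equation}
The Hasse invariant is $H=\la e',e\ra\in k[[t]]$, and $\ord_tH=h$.
\end{para}

\begin{para}\label{dwork}
Put $M_K=M\otimes_{W[[t]]}K[[t]]$ and $V=\{v\in M_K\mid\Phi v=v\}$. We have $\Phi(t^NM_K)\subset t^{pN}M_K$. So if $\Phi z\equiv z\bmod t^N$ for some $N\geq1$, then $\Phi^jz$ converges $t$-adically to an element of $V$ congruent to $z$ mod $t^N$. For the same reason, an element of $V$ divisible by $t$ is zero. Reduction mod $t$ therefore identifies $V$ with $M_0[1/p]^{\Phi=1}$. It preserves the pairing, which on $V$ takes values in $K[[t]]^{\sigma=1}=\bQ_p$.

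As for any isocrystal, $V\otimes_{\bQ_p}K\to M_0[1/p]$ is injective. It is bijective exactly when all slopes are $0$, that is, when $P$ is \emph{supersingular}. For $n\geq1$ we define
\[\Lambda_n=V\cap(M+t^{pn}M_K).\]
\end{para}

\begin{lemma}\label{contain}
The crystalline realization at $P$ embeds $L_n\otimes\bZ_p$ isometrically in $\Lambda_n$. In particular, $\rk L_n\leq r$, and the inequality is strict if $P$ is not supersingular.
\end{lemma}
\begin{proof}
The ideal $(p,t^n)$ of the torsion-free ring $W[t]/(t^{pn})$ has divided powers, because $(t^n)^p=0$. This ring is thus a divided power thickening of $k[t]/(t^n)$, with Frobenius lift $\sigma$, and the value of $\bbL_\cris$ on it is $M/t^{pn}M$. So $v\in L_n$ gives an element of $M/t^{pn}M$ which is fixed by $\Phi$ and lifts the realization of $v$ at $P$. By \S\ref{dwork}, it is the reduction of an element of $V$, and this element lies in $\Lambda_n$. The resulting map $L_n\otimes\bZ_p\to\Lambda_n$ preserves the pairings, so it is injective.
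\end{proof}

\begin{para}
Suppose that $P$ is supersingular, so that the pairing on $V$ is non-degenerate. Every element of $V$ has a $p$-power multiple in $\Lambda_n$, and the pairing on $\Lambda_n$ is integral because $\Lambda_n$ maps to $M_0$. Hence the $\Lambda_n$ form a decreasing sequence of $\bZ_p$-lattices in $V$. Let $d_n$ be the length of the $W$-module $M_0/(\Lambda_n\otimes W)$. As $M_0$ is self-dual, $\det\Lambda_n=p^{2d_n}$. For $a\leq n$ we have $[\Lambda_a:\Lambda_n]=p^{d_n-d_a}$, and therefore
\begin{equation}\label{order}
|\Lambda_a^\vee/\Lambda_n|=p^{d_a+d_n}.
\end{equation}
\end{para}

\begin{theorem}[Decay of determinants]\label{decay}
If $P$ is supersingular, then $\displaystyle\sum_{n\geq1}p^{-d_n}<\frac hp$.
\end{theorem}

\section{Decay at supersingular points}\label{sec_decay}

We now prove Theorem \ref{decay}. Throughout this section, $P$ is supersingular.

\subsection*{The setup}
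For $j\geq0$, put $h_j=h(p^j-1)/(p-1)$. Fix $x\in M$ such that $\la x,e\ra=1$ in $k[[t]]$. Iterating \eqref{rankone} gives
\begin{equation}\label{iterate}
(p\Phi)^{j+1}x\equiv H^{p+p^2+\dots+p^j}e'\pmod{pM}\qquad(j\geq0).
\end{equation}
The right side vanishes to order exactly $ph_j$ at $t=0$.

Let $\cO\subset K[[t]]$ be the ring of series converging on the open unit disc. For real $s>0$, the Gauss valuation of radius $p^{-1/s}$ on $\cO$ is
\[\nu_s\Big(\sum_i\alpha_it^i\Big)=\min_i\big(\ord_p\alpha_i+i/s\big).\]
It satisfies $\nu_s(cc')=\nu_s(c)+\nu_s(c')$, it is nonnegative on $W[[t]]$, and it is non-increasing in $s$. Moreover,
\begin{equation}\label{contract}
\nu_s(\sigma c)=\nu_{s/p}(c)\geq\nu_s(c).
\end{equation}
We extend $\nu_s$ to $M\otimes\cO$ by taking the minimum over the coordinates in a basis of $M$.

\begin{lemma}\label{growth}
We have $V\subset M\otimes\cO$, and $\nu_{pn}(v)\geq0$ for all $v\in\Lambda_n$.
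\end{lemma}
\begin{proof}
Let $v\in\Lambda_n$. For all $j\geq0$ we have $p^jv=(p\Phi)^jv\in M+t^{p^{j+1}n}M_K$. So in each coordinate of $v$, the coefficient of $t^i$ has valuation at least $-j$, where $j\geq0$ is least such that $i<p^{j+1}n$. If $j\geq1$, then $p^jn\leq i$. This gives $j\leq\log_pi$, which proves convergence, and $j\leq p^{j-1}\leq i/(pn)$, which proves the bound.
\end{proof}

\subsection*{The invariant factors of $\Lambda_a^\vee/\Lambda_n$}
The next lemma is the main step of the proof. The trivial group counts as cyclic.

\begin{lemma}\label{two}
Let $1\leq a\leq n$ and $j\geq0$ be integers with $h_j<\min(n,p^ja)$. Then the group $p^j(\Lambda_a^\vee/\Lambda_n)$ is not cyclic.
\end{lemma}
\begin{proof}
Suppose that it is cyclic. By the theory of elementary divisors, $\Lambda_a^\vee$ has a basis $w_1,\dots,w_r$ such that $p^jw_i\in\Lambda_n$ for $i\geq2$. Let $v_1,\dots,v_r$ be the dual basis of $\Lambda_a$, and put $c_i=\la x,v_i\ra\in\cO$. The $w_i$ form a $K[[t]]$-basis of $M_K$, since they form a basis mod $t$. Hence $x=\sum_ic_iw_i$, and
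\[\Phi^lx=\sum_{i=1}^r\sigma^l(c_i)\,w_i\qquad(l\geq0).\]

Put $s=p\min(n,p^ja)$, so that $s>ph_j$. For $l\geq j$ and $i\geq2$, Lemma \ref{growth} gives
\[\nu_s(\sigma^lc_i)=\nu_{s/p^l}(c_i)\geq\nu_{pa}(c_i)\geq0,\qquad \nu_s(w_i)\geq\nu_{pn}(w_i)\geq-j.\]
So every term of the sum other than the first has valuation at least $-j$. It follows that, for $l\geq j$,
\begin{equation}\label{equiv}
\nu_s(\Phi^lx)\geq-j\quad\Longleftrightarrow\quad\nu_s(\sigma^lc_1)+\nu_s(w_1)\geq-j.
\end{equation}
The left condition holds for $l=j$, because $(p\Phi)^jx\in M$. By \eqref{contract}, the right condition for $l=j$ implies the right condition for $l=j+1$. Hence $\nu_s(\Phi^{j+1}x)\geq-j$.

On the other hand, \eqref{iterate} shows that in some coordinate of $(p\Phi)^{j+1}x$ the coefficient of $t^{ph_j}$ is a unit. So $\nu_s(\Phi^{j+1}x)\leq-(j+1)+ph_j/s<-j$, a contradiction.
\end{proof}

Taking $a=n=1$ and $j=0$ shows that $d_1\geq1$. We also get $h>0$, since otherwise the lemma would apply with $j$ arbitrarily large.

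\begin{lemma}\label{three}
If $a>h/2$, then $\Lambda_a^\vee/\Lambda_a$ is not generated by two elements.
\end{lemma}
\begin{proof}
Suppose that it is. As $p$ is odd, $\Lambda_a$ has an orthogonal basis, and at most two members of this basis have non-unit norm. So $\Lambda_a$ contains orthogonal vectors $u_1,\dots,u_{r-2}$ with $\la u_i,u_i\ra\in\bZ_p^\times$. They define $\Phi$-invariant elements of $M/t^{pa}M$, where we have
\[p\Phi(u_i)=pu_i,\qquad\la p\Phi x,u_i\ra=p\,\sigma\la x,u_i\ra,\qquad\la p\Phi x,p\Phi x\ra=p^2\sigma\la x,x\ra.\]
Reduce these identities mod $p$, and work in $M\otimes R$ with $R=k[t]/(t^{pa})$. By \eqref{rankone}, the first says that $\la u_i,e\ra^p=0$, so $\la u_i,e\ra\in t^aR$. The other two say that $e'$ is an isotropic vector in the orthogonal complement of the $u_i$.

This complement is free of rank two with a perfect pairing, and $e'$ is primitive. So it has a basis $e',e''$ with $\la e',e''\ra=1$ and $\la e'',e''\ra=0$. We may therefore write
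\[e=\alpha e'+He''+t^au,\qquad\alpha\in R,\quad u\in\textstyle\sum_iRu_i.\]
Since $e$ is primitive and $t\mid H$, the element $\alpha$ is a unit. Now $0=\la e,e\ra=2\alpha H+t^{2a}\la u,u\ra$, so $H\in t^{2a}R$. As $2a\leq pa$, this means that $h\geq2a$, contrary to the hypothesis.
\end{proof}

\subsection*{Summing over $n$}

\begin{proof}[Proof of Theorem \ref{decay}]
Put $a=\lfloor h/2\rfloor+1$ and $d=d_a$. Since $d_n\geq1$ for all $n$, the terms with $n<a$ contribute at most $h/(2p)$.

Let $n\geq a$, and let $j\geq0$ be the integer with $h_j<n\leq h_{j+1}$. Each $j$ occurs for at most $h_{j+1}-h_j=p^jh$ values of $n$. As $h_j<p^jh/2<p^ja$, Lemma \ref{two} shows that $\Lambda_a^\vee/\Lambda_n$ has two invariant factors divisible by $p^{j+1}$. This group surjects onto $\Lambda_a^\vee/\Lambda_a$, so it has a third nontrivial invariant factor by Lemma \ref{three}. Its order is thus at least $p^{2j+3}$. By \eqref{order} and the inequality $d_n\geq d$, we get
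\[d_n\geq\max(d,\ 2j+3-d).\]
Therefore
\[\sum_{n\geq a}p^{-d_n}\leq h\sum_{0\leq j\leq d-2}p^{j-d}+h\sum_{j\geq d-1}p^{d-j-3}<2h\sum_{i\geq2}p^{-i}=\frac{2h}{p(p-1)}\leq\frac h{2p}.\]
The last inequality is where we use $p\geq5$.
\end{proof}

\section{Proof of Theorem \ref{thm_int}}\label{sec_pf}

For a quadratic $\bZ$-lattice $N$, let $\delta(N)$ be the proportion of $v\in N/pN$ with $Q(v)\neq0$ in $\bF_p$. Suppose that $Q$ mod $p$ has rank $s$. By the usual count of points on a quadric, $\delta(N)$ is $0$ if $s=0$, is $1-p^{-1}$ if $s$ is odd, and is $(1-p^{-1})(1\pm p^{-s/2})$ otherwise. For $N=L$ we have $s=r\geq3$. Hence, for every $N$,
\begin{equation}\label{density}
\delta(N)\leq1-p^{-2}\leq\frac p{p-1}\,\delta(L).
\end{equation}

\subsection*{The global intersection number}

\begin{proposition}\label{global}
We have
\[\lim_{y\to0^+}y^\kappa\sum_{p\nmid m}(C.Z(m))\exp(-2\pi my)=\frac{\delta(L)}{\sqrt D}\,C.\omega.\]
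\end{proposition}
\begin{proof}
Let $f$ and $F$ be as in Theorem \ref{modular}. Let $g$ be as in \eqref{shintani}, and put $\tau=-d/c+i/(c^2y)$. Then $g\tau=u/c+iy$ and $c\tau+d=i/(cy)$, so
\[F(u/c+iy)=\ee((b+2)/8)\,(cy)^{-\kappa}\rho_L(g)F(\tau).\]
As $y\to0$, the value $F(\tau)$ tends to $-(C.\omega)\fe_0$. Since $\ee((b+2)/8)\,\ee((2-b)/8)=-1$, formula \eqref{shintani} gives
\[\lim_{y\to0^+}y^\kappa f(u/p+iy)=\frac{C.\omega}{\sqrt D}\;p^{-r}\sum_{x\in L/pL}\ee(uQ(x)/p)\qquad(0\leq u<p).\]
Here we take $c=p$ if $u\neq0$, and $c=1$ if $u=0$. The sum in the proposition equals $f(iy)-p^{-1}\sum_{u=0}^{p-1}f(u/p+iy)$, and the result follows from the orthogonality of characters.
\end{proof}

\subsection*{Local intersection numbers}
For a positive definite quadratic $\bZ$-lattice $N$ and $y>0$, put
\[\theta_N(y)=y^\kappa\sum_{v\in N,\ p\nmid Q(v)}\exp(-2\pi yQ(v)).\]

\begin{lemma}\label{theta}
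Suppose that $0<\rk N\leq r$, and let $\lambda$ be the least nonzero value of $Q$ on $N$.
\begin{enumerate}
\item As $y\to0$, $\theta_N(y)$ tends to $\delta(N)/\sqrt{\det N}$ if $\rk N=r$, and to $0$ otherwise.
\item For all $y>0$ we have $\theta_N(y)\ll\lambda^{-\kappa}$, with a constant depending only on $r$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $s=\rk N$. The sum of $y^{s/2}\exp(-\pi y\la v,v\ra)$ over a coset of $pN$ is a Riemann sum for a Gaussian integral, and it tends to $p^{-s}/\sqrt{\det N}$. The condition $p\nmid Q(v)$ selects $p^s\delta(N)$ cosets.

(2) Let $n(X)$ be the number of nonzero $v\in N$ with $Q(v)\leq X$. It is zero for $X<\lambda$. For the norm $\sqrt Q$, the open balls of radius $\sqrt\lambda/2$ around the points of $N$ are disjoint. Comparing volumes gives $n(X)\leq3^r(X/\lambda)^\kappa$ for $X\geq\lambda$. Hence
\[\theta_N(y)\leq y^\kappa\int_0^\infty2\pi y\exp(-2\pi yX)\,n(X)\,dX\leq3^r\,\Gamma(\kappa+1)\,(2\pi\lambda)^{-\kappa}.\qedhere\]
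\end{proof}

\begin{proposition}\label{localbound}
For every $P\in C(k)$, the limit
\[I_P=\lim_{y\to0^+}y^\kappa\sum_{p\nmid m}i_P(C.Z(m))\exp(-2\pi my)\]
exists. If $P$ is not supersingular, then $I_P=0$. If $P$ is supersingular, then
\[I_P<\frac{\delta(L)}{\sqrt D}\cdot\frac{h_P}{p-1}.\]
\end{proposition}
\begin{proof}
By \eqref{local}, the expression under the limit is $\sum_{n\geq1}\theta_{L_n}(y)$. If $L_n\neq0$, let $\lambda_n$ be the least nonzero value of $Q$ on $L_n$. A vector attaining it lies in each of $L_1,\dots,L_n$. Since $C$ lies in no special divisor, \eqref{local} and \eqref{coeff} give
\[n\leq i_P(C.Z(\lambda_n))\leq C.Z(\lambda_n)\ll\lambda_n^{\kappa-1/2}.\]
By Lemma \ref{theta}(2), it follows that $\theta_{L_n}(y)\ll n^{-r/(r-1)}$, uniformly in $y$. This bound is summable in $n$. Dominated convergence and Lemma \ref{theta}(1) now show that $I_P$ exists and that
\[I_P=\sum_{n\,:\,\rk L_n=r}\frac{\delta(L_n)}{\sqrt{\det L_n}}.\]
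If $P$ is not supersingular, the sum is empty by Lemma \ref{contain}.

Let $P$ be supersingular, and suppose that $\rk L_n=r$. The embeddings $L_n\otimes\bZ_\ell\subset L\otimes\bZ_\ell$ for $\ell\neq p$ (\S\ref{special}) and $L_n\otimes\bZ_p\subset\Lambda_n$ (Lemma \ref{contain}) show that $Dp^{2d_n}$ divides $\det L_n$. By Theorem \ref{decay} and \eqref{density},
\[I_P\leq\frac{1-p^{-2}}{\sqrt D}\sum_{n\geq1}p^{-d_n}<\frac{1-p^{-2}}{\sqrt D}\cdot\frac{h_P}p\leq\frac{\delta(L)}{\sqrt D}\cdot\frac{h_P}{p-1}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_int}]
Suppose that the set $\Sigma$ of points of $C(k)$ mapping to $\bigcup_{p\nmid m}Z(m)$ is finite. Then $C.Z(m)=\sum_{P\in\Sigma}i_P(C.Z(m))$ whenever $p\nmid m$, and Proposition \ref{global} gives
\[\sum_{P\in\Sigma}I_P=\frac{\delta(L)}{\sqrt D}\,C.\omega>0.\]
In particular, $\Sigma$ contains a supersingular point. Proposition \ref{localbound} and \eqref{hasse} then give
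\[\sum_{P\in\Sigma}I_P<\frac{\delta(L)}{\sqrt D}\sum_{P\in C(k)}\frac{h_P}{p-1}=\frac{\delta(L)}{\sqrt D}\,C.\omega,\]
which is a contradiction.
\end{proof}

\section{Application to K3 surfaces}\label{sec_K3}

The passage from Theorem \ref{thm_int} to Theorem \ref{thm_K3} is standard, and we include it for completeness. It uses two further facts.

\begin{para}\label{period}
Let $(\mathscr X,\xi)$ be a family of K3 surfaces over a $k$-variety $U$, with a primitive polarization of degree prime to $p$. By \cite{MP15}, after a finite \'etale cover of $U$ there is a period map $U\to\Sh'_k$, where $\Sh'$ is attached to a lattice of signature $(19,2)$ that is self-dual at $p$. This map is non-constant if the family is non-isotrivial, and it sends ordinary K3 surfaces to ordinary points. The primitive $\ell$-adic cohomology of $\mathscr X$ is the pullback of the local system given by $\GSpin\to\SO$. At each geometric point $z$, the lattice $L(\cA_z)$ is $\xi^\perp\subset\Pic(\mathscr X_z)$, with the sign of the form reversed.
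\end{para}

\begin{para}\label{smaller}
Let $N_0$ be a positive definite lattice of rank $n\leq19$ that is self-dual at $p$. The stack of isometric embeddings of $N_0$ into the special endomorphisms over $\Sh'$ is smooth of relative dimension $19-n$ over $\bZ_{(p)}$. For $n<19$ it is, up to finite \'etale covers, a union of components of canonical models attached to lattices of signature $(19-n,2)$ that are self-dual at $p$. The crystal $\bbL_\cris$ of such a model is the orthogonal complement of $N_0$ in that of $\Sh'$, and the same holds for special endomorphisms after tensoring with $\bQ$. See \cite[\S\S5--7]{MP16} and \cite[\S4.4]{AGHMP}.
\end{para}

\begin{proof}[Proof of Theorem \ref{thm_K3}]
We may replace $C$ by finite covers, and so assume that the geometric generic Picard lattice $N$ is defined over $k(C)$. Its rank $\rho$ is at most $20$, because the generic fiber is ordinary. Some class in $N$ has square prime to $p$. Adding to it a large multiple of $p$ times an ample class, and dividing by the content, we get a primitive ample class $\xi$ with $p\nmid\xi^2$. It is ample over a dense open $U\subset C$, and \S\ref{period} gives a non-constant map $U\to\Sh'_k$.

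The cohomology of $\mathscr X$ is unramified on $C$. So inertia at a point of $C\setminus U$ acts on the $\ell$-adic Tate module of $\cA$ by scalars, and hence, being quasi-unipotent, through a finite group. After a further finite cover, $\cA$ has good reduction on $C$. The period map then extends to $C$, since $\Sh'$ is finite over a Siegel moduli space.

The lattice $N_0=\xi^\perp\subset N$ has rank $\rho-1$ and is self-dual at $p$. Its elements extend to special endomorphisms over the normal curve $C$. Since the period map is non-constant, \S\ref{smaller} shows that $b=20-\rho\geq1$. It also shows that a finite cover of $C$ maps non-constantly to $\Sh_k$, for a lattice of signature $(b,2)$ that is self-dual at $p$. The generic point of this curve is ordinary. It lies on no special divisor of $\Sh_k$, because $N$ is the full generic Picard lattice. By Theorem \ref{thm_int}, infinitely many points of the curve have a nonzero special endomorphism orthogonal to $N_0$. At each of them the Picard rank exceeds $\rho$.
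\end{proof}

\end{document}
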